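\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[A counting proof of topological freeness]{A counting proof of the growth criterion for topological freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alam, Gondek, Kalantar and Pham found a growth condition on the centralizer of a group element which forces the element to act topologically freely on all minimal compact spaces with amenable neighborhood stabilizers. We prove their theorem by a pigeonhole count inside the stabilizer of a single point. No stationary measures, states or positive maps are needed. The same count gives their corollaries on uniformly recurrent subgroups and on groups with sub-rapid decay.
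\end{abstract}

\maketitle

\section{Introduction and Main results}

A discrete group is $\textup{C}^*$-simple exactly when it acts topologically freely on its Furstenberg boundary \cite{KK}. That action is minimal and has amenable stabilizers \cite{BKKO}, so one would like to recognize, from the group alone, the elements that must act topologically freely in actions of this kind. Alam, Gondek, Kalantar and Pham \cite{AGKP} gave a criterion in terms of growth. The purpose of this note is to prove it by elementary means.

Let $\G$ act by homeomorphisms on a compact space $\cX$. An element $g\in\G$ acts \emph{topologically freely} if its fixed-point set $\Fix(g)$ has empty interior. The \emph{neighborhood stabilizer} $\G_x^o$ of $x\in\cX$ consists of the elements that fix some neighborhood of $x$ pointwise.

\begin{defn}
Throughout, $\G$ is a group with a fixed finite symmetric generating set, $|\cdot|$ is the word length, $B_n$ is the ball of radius $n$, and $\lambda$ is the left regular representation. For $A\subseteq\G$, put $\alpha_A(n)=|A\cap B_n|$. Let $\rho(n)$ be the least constant such that
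\[
\|\lambda(f)\|\le\rho(n)\,\|f\|_2\qquad\text{for all $f\in\mathbb{C}\G$ supported in $B_n$.}
\]
A function $\phi\ge1$ is \emph{subexponential} if $\phi(n)^{1/n}\to1$. \emph{Rapid decay} (RD) means that $\rho$ is polynomially bounded, and \emph{sub-rapid decay} (SRD) means that $\rho$ is subexponential.
\end{defn}

The following is \cite[Theorem A]{AGKP}, with the same hypotheses and conclusion.

\begin{theo}\label{thm:main}
Let $g$ be a non-central element of the finitely generated group $\G$, with centralizer $C$. Suppose that
\begin{equation}\label{star}
\lim_{n\to\infty}\frac{\rho(3n)^2\,\alpha_{C\cap\g C\g^{-1}}(2n)}{\alpha_C(n)}=0
\qquad\text{for every }\g\in\G\setminus C. \tag{$\star$}
\end{equation}
If $\cX$ is a minimal compact $\G$-space whose neighborhood stabilizers are amenable, then $g$ acts topologically freely on $\cX$.
\end{theo}

Our argument also yields the two corollaries stated with this theorem in \cite{AGKP}. Recall that a \emph{uniformly recurrent subgroup} (URS) is a minimal non-empty closed conjugation-invariant set in the Chabauty space of subgroups of $\G$ \cite{GW}. It is called amenable if its members are amenable.

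\begin{coro}\label{cor:urs}
An element $g$ as in Theorem~\ref{thm:main} lies in no member of any amenable \textup{URS} of $\G$.
\end{coro}

\begin{coro}\label{cor:srd}
Suppose that $\G$ is non-amenable and has \textup{SRD}. The conclusion of Theorem~\ref{thm:main} holds for each non-central $g\in\G$ whose centralizer $C$ is such that $\alpha_{C\cap\g C\g^{-1}}$ is subexponential for all $\g\notin C$.
\end{coro}

\subsection*{Earlier work}
The proof in \cite{AGKP} starts by covering $\cX$ with finitely many translates of the interior $V$ of $\Fix(g)$. It then finds, inside a further conjugate of $C$, a large set on which several conjugation maps are simultaneously injective, and takes a measure on $\cX$ that is stationary for the uniform distribution on this set. An equivariant positive map from $\textup{C}^*_r(\G)$ to the bounded Borel functions on $\cX$, constructed as in Kennedy's work \cite{Ken}, turns the measure into a stationary state. Norm estimates for this state show that the translates of $V$ have total measure less than $1$.

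Barnett, Gondek and Kalantar \cite{BGK} have since shown that groups with RD or SRD and trivial amenable radical are $\textup{C}^*$-simple. They construct different averaging sets and then use the same stationary measure argument. Their theorem does not contain Theorem~\ref{thm:main}, since \eqref{star} can hold in groups without SRD (Example~\ref{ex}).

We keep two ideas from \cite{AGKP}: the finite cover, and the use of intersections of centralizers to control coincidences between conjugates. The new step is to follow the $C$-orbit of one point $x\notin V$. This orbit never enters $V$, so it is covered by translates $\g V$ with $\g\notin C$, and these are exactly the $\g$ to which \eqref{star} applies. As a result, $\G_x^o$ contains more short conjugates of $g$ than an amenable subgroup can. This removes the positive map, the stationary measure and the construction of the averaging set. It also lets us use \eqref{star} exactly as stated, without transferring it to conjugates or cosets of $C$.

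The bound on amenable subgroups that we need is Jolissaint's classical obstruction to RD \cite{Jol}, and we include its proof. Counting conjugates is a familiar way to bound the growth of normal and confined subgroups from below; see \cite{CGYZ} for results of this type in groups with contracting elements.

\section{Counting conjugates in one stabilizer: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Amenability and the function $\rho$ enter only through the following standard estimate.

\begin{lem}\label{lem:amen}
If $H\le\G$ is amenable, then $\alpha_H(n)\le\rho(n)^2$ for all $n$.
\end{lem}

\begin{proof}
Let $\xi_i\in\ell^2(H)\subseteq\ell^2(\G)$ be the normalized indicator functions of a F{\o}lner sequence of $H$, so that $\langle\lambda(h)\xi_i,\xi_i\rangle\to1$ for every $h\in H$. For $A=H\cap B_n$ we get
\[
|A|=\lim_i\,\langle\lambda(\mathbf{1}_A)\xi_i,\xi_i\rangle\le\|\lambda(\mathbf{1}_A)\|\le\rho(n)\,|A|^{1/2}.\qedhere
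\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the $C$-invariant open set $V=\operatorname{int}\Fix(g)$ is non-empty. We claim that there are a point $x\in\cX$ and a finite set $F\subseteq\G\setminus C$ with
\begin{equation}\label{eq:cover}
Cx\subseteq\bigcup_{\g\in F}\g V .
\end{equation}
If $V=\cX$, take any $x$, and let $F$ consist of any one element outside $C$. Otherwise take $x\notin V$. Since $\cX$ is minimal and compact, finitely many translates $\g V$ cover it. Those with $\g\in C$ are equal to $V$, which misses $Cx$, so they can be discarded.

Write $g_\g=\g g\g^{-1}$, and let $n\ge\max_{\g\in F}|g_\g|$. For each $c\in C\cap B_n$, use \eqref{eq:cover} to choose $\g\in F$ with $c^{-1}x\in\g V$. Then $c\g V$ is a neighborhood of $x$ fixed pointwise by $cg_\g c^{-1}$. This defines a map
\[
C\cap B_n\longrightarrow F\times(\G_x^o\cap B_{3n}),\qquad c\longmapsto(\g,\;cg_\g c^{-1}).
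\]
If $c$ and $d$ have the same image $(\g,h)$, then $c^{-1}d$ commutes with $g_\g$, and so $c^{-1}d\in C\cap\g C\g^{-1}\cap B_{2n}$. Thus the fiber over $(\g,h)$ has at most $\alpha_{C\cap\g C\g^{-1}}(2n)$ elements. By Lemma~\ref{lem:amen}, there are at most $\rho(3n)^2$ possible values of $h$. Therefore
\begin{equation}\label{eq:count}
\alpha_C(n)\le\rho(3n)^2\sum_{\g\in F}\alpha_{C\cap\g C\g^{-1}}(2n).
\end{equation}
Divide by $\alpha_C(n)$ and let $n\to\infty$. Since $F$ is a fixed finite subset of $\G\setminus C$, condition \eqref{star} gives $1\le0$, a contradiction.
\end{proof}

\section{Applications of the count: Proofs of Corollaries \ref{cor:urs} and \ref{cor:srd}}

In \cite{AGKP}, the first corollary relies on the realization theorem of Matte Bon and Tsankov \cite{MBT}, and the second on a spectral gap for the random walk on $\G/C$. Neither is needed here.

\begin{proof}[Proof of Corollary~\ref{cor:urs}]
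Let $\cH$ be an amenable URS, and suppose that $V=\{H\in\cH:g\in H\}$ is non-empty. This is a $C$-invariant open subset of the minimal compact $\G$-space $\cH$, so we obtain $x\in\cH$ and a finite set $F\subseteq\G\setminus C$ satisfying \eqref{eq:cover} as before. Now $x$ is itself an amenable subgroup of $\G$, and the relation $c^{-1}\cdot x\in\g\cdot V$ says that $cg_\g c^{-1}\in x$. The count above, with $x$ in place of $\G_x^o$, gives \eqref{eq:count}, which contradicts \eqref{star}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:srd}]
Suppose that $V=\operatorname{int}\Fix(g)$ is non-empty. Inequality \eqref{eq:count} was derived without using \eqref{star}, and its right-hand side is now subexponential. Hence $\alpha_C$ is subexponential, and so is $\alpha_{\g C\g^{-1}}(n)\le\alpha_C(n+2|\g|)$ for each $\g\in\G$.

We count a second time, over all of $\G$. Fix $x\in\cX$ and a finite set $E\subseteq\G$ with $EV=\cX$. Send each $t\in B_n$ to a pair $(\g,tg_\g t^{-1})$, where $\g\in E$ and $t^{-1}x\in\g V$. For large $n$ the second coordinate lies in $\G_x^o\cap B_{3n}$. If $s$ and $t$ have the same image $(\g,h)$, then $s^{-1}t\in\g C\g^{-1}\cap B_{2n}$. So Lemma~\ref{lem:amen} gives
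\[
|B_n|\le\rho(3n)^2\sum_{\g\in E}\alpha_{\g C\g^{-1}}(2n).
\]
Thus $\G$ has subexponential growth and is amenable, contrary to assumption.
\end{proof}

\section{Further remarks}

The proofs above do not depend on this section. We first check that Theorem~\ref{thm:main} reaches beyond groups with SRD.

\begin{ex}\label{ex}
Let $K=\bZ/2\bZ\times\mathbb{F}_{123}$ and $\Lambda=K*\bZ$. The group $\Lambda$ is virtually free, so its decay function $\rho_\Lambda$ is polynomially bounded \cite{Haa,Jol}. Let $L=BS(1,2)$, a two-generated amenable group of exponential growth, and equip $\G=\Lambda\times L$ with the union of the standard generating sets. By Lemma~\ref{lem:amen}, $\G$ does not have SRD.

Let $g$ generate $\bZ/2\bZ$. Since $K$ is malnormal in $\Lambda$, we have $C=K\times L$, and $C\cap\g C\g^{-1}=L$ for $\g\notin C$. Counting reduced words gives $\alpha_L(n)\le2\cdot3^n$ and $\alpha_C(n)\ge245^n$. Splitting a function on $\G$ along the cosets of $\Lambda$ and applying the Cauchy--Schwarz inequality gives $\rho(n)^2\le\rho_\Lambda(n)^2\alpha_L(n)$. The quotient in \eqref{star} is therefore at most $4\rho_\Lambda(3n)^2(243/245)^n$, which tends to $0$.
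\end{ex}

Finally, \cite[Theorem B]{AGKP} is a separate statement about \emph{$\mu$-stationary} states, that is, states $\tau$ on $\textup{C}^*_r(\G)$ with $\tau(a)=\sum_t\mu(t)\,\tau(\lambda(t)a\lambda(t)^*)$ for all $a$. Its proof can be shortened by replacing two inequalities with one standard identity, which also improves the exponent from $1/4$ to $1/2$. The rest of the following argument is that of \cite{AGKP}.

\begin{prop}
Let $\mu$ be a symmetric probability measure supported in $B_N$, let $g\in\G$ have centralizer $C$, and let $\kappa_n=\mu^{*n}(C)$ be the return probability of the $\mu$-random walk on $\G/C$. Every $\mu$-stationary state $\tau$ satisfies
\[
|\tau(\lambda(g))|\le\inf_n\,\rho(2nN+|g|)\,\kappa_{2n}^{1/2}.
\]
\end{prop}

\begin{proof}
The function $f=\sum_t\mu^{*n}(t)\,\delta_{tgt^{-1}}$ is supported in $B_{2nN+|g|}$, and stationarity gives $|\tau(\lambda(g))|=|\tau(\lambda(f))|\le\rho(2nN+|g|)\|f\|_2$. As $\mu$ is symmetric,
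\[
\|f\|_2^2=\sum_{s^{-1}t\in C}\mu^{*n}(s)\,\mu^{*n}(t)=\mu^{*2n}(C)=\kappa_{2n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{AGKP}
N.~Alam, J.~Gondek, M.~Kalantar and R.~Pham, \emph{Growth conditions for topological freeness}, preprint (2026), arXiv:2602.15009.

\bibitem{BGK}
C.~Barnett, J.~Gondek and M.~Kalantar, \emph{Groups with rapid decay and trivial amenable radical are $\textup{C}^*$-simple}, preprint (2026), arXiv:2610.08891.

\bibitem{BKKO}
E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$\textup{C}^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem{CGYZ}
I.~Choi, I.~Gekhtman, W.~Yang and T.~Zheng, \emph{Confined subgroups in groups with contracting elements}, preprint (2024), arXiv:2405.09070.

\bibitem{GW}
E.~Glasner and B.~Weiss, \emph{Uniformly recurrent subgroups}, Contemp. Math. \textbf{631} (2015), 63--75.

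\bibitem{Haa}
U.~Haagerup, \emph{An example of a non nuclear $\textup{C}^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{Jol}
P.~Jolissaint, \emph{Rapidly decreasing functions in reduced $\textup{C}^*$-algebras of groups}, Trans. Amer. Math. Soc. \textbf{317} (1990), 167--196.

\bibitem{KK}
M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced $\textup{C}^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{Ken}
M.~Kennedy, \emph{An intrinsic characterization of $\textup{C}^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1105--1119.

\bibitem{MBT}
N.~Matte Bon and T.~Tsankov, \emph{Realizing uniformly recurrent subgroups}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 478--489.

\end{thebibliography}

\end{document}
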